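# A short proof of Berglund's theorem on the homotopy groups of the Deligne–Getzler ∞-groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund identified the homotopy groups of Getzler's ∞-groupoid $\gamma_\bullet(\mathfrak g)$ with the twisted homology of the $L_\infty$-algebra $\mathfrak g$. We deduce this from the definitions and two elementary lemmas. The proof uses no exact sequences, no homotopy transfer and no formula for general horn fillers. The same argument covers complete $L_\infty$-algebras.

## 1. The theorem and its earlier proofs

We work over a field $\Bbbk$ of characteristic zero. Algebras are homologically $\mathbb Z$-graded, with no boundedness or finiteness assumption.

**Theorem** (Berglund [Be, Theorems 1.1 and 5.5]). *Let $\mathfrak g$ be a nilpotent, or more generally complete, $L_\infty$-algebra, and let $\tau$ be a Maurer–Cartan element. For every $n\ge 0$, the map*
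$$B\colon H_n(\mathfrak g^\tau)\to\pi_{n+1}(\gamma_\bullet(\mathfrak g),\tau),\qquad [a]\mapsto[\tau\otimes1+a\otimes\omega],\qquad \omega=(n+1)!\,dt_1\cdots dt_{n+1},$$
*is a well-defined natural isomorphism of groups. The group law on $H_n(\mathfrak g^\tau)$ is addition for $n\geq1$ and the Campbell–Hausdorff product for $n=0$.*

**Earlier proofs.** Berglund uses Getzler's recursive horn fillers to show that $B$ is well defined and multiplicative. He then checks compatibility with connecting homomorphisms and applies the five lemma along the lower central series, starting from Dold–Kan. The complete case takes a further comparison of $\varprojlim^1$-sequences.

The simplest proof I know in the literature is that of Robert-Nicoud and Vallette [RV, Theorem 6.1]. Its final step is short, but it builds on a substantial theory:

- operadic homotopy transfer produces a cosimplicial $L_\infty$-algebra, which is shown to represent $\gamma_\bullet$;
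- the horn fillers are described by higher Baker–Campbell–Hausdorff products, whose properties yield the theorem;
- the first of these products is identified with the classical one through a universal characterization of the latter. This identification was first proved by Bandiera [Ba1, Proposition 5.2.36].

An analogue of the theorem for $A_\infty$-algebras is treated in [MR, §7].

**What is new.** The contribution is a proof that needs neither apparatus. We check only three things: which simplices are spheres, which spheres are null-homotopic, and how spheres multiply. Well-definedness and bijectivity then follow together by group theory.

With one exception, these checks involve only forms whose products vanish, so the Maurer–Cartan equation is linear (Lemma 1). The exception is the product on $\pi_1$. There we take an arbitrary horn filler in a free algebra and read off its third edge by solving $dg=gA$ on a triangle (Lemma 2).

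**Borrowed ideas.** The map $B$, the change of base point, and the simplex exhibiting additivity are Berglund's. Lemma 1 is an easy case of the Kuranishi-type uniqueness argument in [Ge, Lemma 5.3] and [Ba2]. Lemma 2 is the classical triviality of the holonomy of a flat connection on a triangle, a viewpoint used in the introduction to [Ge]. Everything we need from these sources is proved below, apart from the background in §2.

## 2. Definitions and background

**Algebras.** An $L_\infty$-algebra has graded antisymmetric brackets $[x_1,\dots,x_r]$ of degree $r-2$, for $r\ge1$, satisfying the generalized Jacobi identities. Write $\delta x=[x]$. Let $\Gamma^j\mathfrak g$ be the span of the bracket expressions in at least $j$ elements. The algebra is *nilpotent* if $\Gamma^N\mathfrak g=0$ for some $N$. Until §5, $\mathfrak g$ is nilpotent. Put
$$Q(x)=\sum_{r\ge2}\frac1{r!}[x^{\wedge r}],$$
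where $x^{\wedge r}$ stands for $r$ copies of $x$.

An element $\tau\in\mathfrak g_{-1}$ is *Maurer–Cartan* if $\delta\tau+Q(\tau)=0$. The twisted algebra $\mathfrak g^\tau$ has brackets $\sum_{j\ge0}\frac1{j!}[\tau^{\wedge j},x_1,\dots,x_r]$ and is again nilpotent.

The homology $H_0(\mathfrak g)$ is a nilpotent Lie algebra. Its *Campbell–Hausdorff product* is obtained by writing $\log(e^Xe^Y)$ in any way as a series of iterated commutators and substituting [Se, Part I, Ch. IV]. We write $*$ for the group law on $H_n$. For every $n$, the identity is $0$ and the inverse of $[a]$ is $[-a]$.

**Forms.** Let $\Omega_k$ be the algebra of polynomial differential forms on $\Delta^k$, with $p$-forms in homological degree $-p$. A face $I=(i_0<\dots<i_p)$ has the Whitney form
$$\omega_I=p!\sum_{j=0}^p(-1)^jt_{i_j}\,dt_{i_0}\cdots\widehat{dt_{i_j}}\cdots dt_{i_p}.$$
The map $P\alpha=\sum_I(\int_I\alpha)\,\omega_I$ is a projection onto the span of these forms. Dupont's simplicial operator $s$ lowers form degree by one. We use only the identities
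$$ds+sd=1-P,\qquad sP=0$$
(see [Ge, §3]).

On $\mathfrak g\otimes\Omega_k$, the brackets of arity at least two are extended $\Omega_k$-multilinearly, and
$$D(a\otimes\alpha)=\delta a\otimes\alpha+(-1)^{|a|}a\otimes d\alpha,\qquad s(a\otimes\alpha)=(-1)^{|a|}a\otimes s\alpha.$$
Thus $Ds+sD=1-P$. Getzler's ∞-groupoid is
$$\gamma_k(\mathfrak g)=\{x\in(\mathfrak g\otimes\Omega_k)_{-1}: Dx+Q(x)=0,\ sx=0\}.$$
It is functorial for strict morphisms. As the statement of the theorem presupposes, it is a Kan complex [Ge, §5].

**Homotopy groups** [GJ, §I.7]. In a pointed Kan complex, write $0$ for the base point and its degeneracies. Call an $m$-simplex a *sphere* if all its faces are $0$. For $m\geq1$:

- every element of $\pi_m$ is the class of a sphere;
- a sphere $x$ has $[x]=1$ if and only if some $(m+1)$-simplex has faces $(0,\dots,0,x)$;
- if $x,y,z$ are spheres and some $(m+1)$-simplex has faces $(0,\dots,0,y,z,x)$, then $[z]=[x][y]$.

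Thus we multiply loops in the order in which they are traversed. With the opposite convention, used in [GJ] and [Be], one reverses $*$ as well, or precomposes $B$ with $a\mapsto-a$ when $n=0$.

## 3. Two lemmas

**Lemma 1.** *Let $W\subset\Omega_k$ be spanned by Whitney forms, with $W\cdot W=0$. Then*
$$\{x\in\gamma_k(\mathfrak g): Px\in\mathfrak g\otimes W\}=\{y\in(\mathfrak g\otimes W)_{-1}: Dy=0\}.$$

*Proof.* Every $y\in(\mathfrak g\otimes W)_{-1}$ satisfies $Py=y$, $sy=0$ and $Q(y)=0$. So it lies in $\gamma_k(\mathfrak g)$ exactly when $Dy=0$.

It remains to show that an element $x$ of the left side equals $y:=Px$. We have
$$x-y=Dsx+sDx=-sQ(x)=-s\bigl(Q(x)-Q(y)\bigr).$$
By multilinearity, $Q(x)-Q(y)$ is a combination of brackets of arity at least two, each with an entry $x-y$. Hence $x-y\in\Gamma^j\mathfrak g\otimes\Omega_k$ implies $x-y\in\Gamma^{j+1}\mathfrak g\otimes\Omega_k$. Therefore $x=y$. ∎

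**Lemma 2.** *Let $J$ be a nilpotent ideal in an associative unital algebra, regarded as a Lie algebra in degree $0$. If $A\in\gamma_2(J)$ has faces $(b\,dt,\ c\,dt,\ a\,dt)$, where $a,b,c\in J$ and $t=t_1$, then $e^c=e^ae^b$.*

*Proof.* Here $A$ is a $J$-valued $1$-form with $dA+A^2=0$. We first find $g\in1+J\otimes\Omega_2^0$ with $dg=gA$.

For any such $g$, the error $E=dg-gA$ satisfies $dE=-EA$. Suppose that $E$ has coefficients in $J^j$. Then $E$ is closed modulo $J^{j+1}$, so the polynomial Poincaré lemma gives $f\in J^j\otimes\Omega^0_2$ with $E\equiv df$ modulo $J^{j+1}$. The error of $g-f$ is $E-df+fA$, which has coefficients in $J^{j+1}$. Starting from $g=1$, we reach error zero in finitely many steps.

On an edge where $A=z\,dt$, we have $d(ge^{-tz})=0$. So the values of $g$ at the vertices satisfy
$$g_1=g_0e^a,\qquad g_2=g_1e^b,\qquad g_2=g_0e^c.$$
Since $g_0$ is invertible, $e^c=e^ae^b$. ∎

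## 4. Proof of the theorem for nilpotent algebras

By the binomial formula, $\tau\otimes1+x$ is Maurer–Cartan in $\mathfrak g\otimes\Omega_k$ if and only if $x$ is Maurer–Cartan in $\mathfrak g^\tau\otimes\Omega_k$. Also $s(\tau\otimes1)=0$. Thus adding $\tau\otimes 1$ is an isomorphism $\gamma_\bullet(\mathfrak g^\tau)\to\gamma_\bullet(\mathfrak g)$, and **we may assume $\tau=0$**.

The form $\omega$ is the top Whitney form of $\Delta^{n+1}$. On $\Delta^{n+2}$, let $\nu$ be the top Whitney form, and let $\eta_i$ be the Whitney form of the face opposite vertex $i$. From the definition,
$$d\eta_i=(-1)^i\nu,\qquad\partial_i\eta_i=\omega,\qquad\partial_j\eta_i=0\ \ (j\ne i),\qquad\partial_j\nu=0.$$

**Step 1.** *The spheres of dimension $n+1$ are exactly the elements $a\otimes\omega$ with $a\in\mathfrak g_n$ a cycle.*

If all faces of $x$ vanish, then $Px\in\mathfrak g\otimes\omega$. Apply Lemma 1 with $W=\Bbbk\omega$, noting that $D(a\otimes\omega)=\delta a\otimes\omega$ and that all faces of $\omega$ vanish.

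For a cycle $a$, write $\langle a\rangle\in\pi_{n+1}$ for the class of $a\otimes\omega$. Every element of $\pi_{n+1}$ has this form.

**Step 2.** *$\langle a\rangle=1$ if and only if $a$ is a boundary.*

A simplex $x$ with faces $(0,\dots,0,a\otimes\omega)$ has Whitney projection
$$y=a\otimes\eta_{n+2}+u\otimes\nu\qquad\text{for some }u\in\mathfrak g_{n+1}.$$
Conversely, every such $y$ has these faces.

All products among $\eta_{n+2}$ and $\nu$ vanish. Indeed, they exceed the top form degree, except for $\eta_2^2$ when $n=0$, which is the square of a $1$-form. By Lemma 1, a simplex $x$ exists if and only if $Dy=0$ for some $u$. Since $Dy=(a+\delta u)\otimes\nu$, the claim follows.

**Step 3.** *For any cycles $a,b\in\mathfrak g_n$, there is a cycle $c$ with $\langle c\rangle=\langle a\rangle\langle b\rangle$ and $[c]=[a]*[b]$.*

*Case $n\ge1$.* All products $\eta_i\eta_j$ vanish for degree reasons. The element
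$$b\otimes\eta_n+(a+b)\otimes\eta_{n+1}+a\otimes\eta_{n+2}$$
is killed by $D$, so it is a simplex by Lemma 1. Its faces show that $c=a+b$ works.

*Case $n=0$.* Let $\mathfrak f$ be the free $L_\infty$-algebra, with respect to strict morphisms, on two cycles $X,Y$ of degree $0$. The Jacobi identities move $\delta$ onto the generators, so $\mathfrak f$ is spanned by expressions using only brackets of arity at least two. By degree, $\mathfrak f_0$ is spanned by iterated binary brackets.

Choose $N$ with $\Gamma^N\mathfrak g=0$, and fill the horn $(Y\,dt,\ -,\ X\,dt)$ in $\gamma_\bullet(\mathfrak f/\Gamma^N\mathfrak f)$ in any way. The new edge has both vertices $0$. By Step 1, the filler has faces
$$(Y\,dt,\ w(X,Y)\,dt,\ X\,dt),$$
where $w$ is a linear combination of iterated binary brackets. We push this simplex forward along two strict morphisms.

First map to the ideal $J=(X,Y)$ in the truncated free associative algebra $\Bbbk\langle X,Y\rangle/(X,Y)^N$. Lemma 2 gives $w(X,Y)=\log(e^Xe^Y)$ there. So $w$ is a bracket expression for the Campbell–Hausdorff series modulo terms of length at least $N$.

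Next map to $\mathfrak g$ by $X\mapsto a$, $Y\mapsto b$. The image simplex shows that $c=w(a,b)$ satisfies $\langle c\rangle=\langle a\rangle\langle b\rangle$. By the previous paragraph, $[c]=w([a],[b])=[a]*[b]$.

**Step 4.** *$B$ is a well-defined isomorphism.*

Apply Step 3 to $(b,-b)$. The resulting cycle is a boundary, so $\langle-b\rangle=\langle b\rangle^{-1}$ by Step 2. Now apply Step 3 to $(a,-b)$, obtaining a cycle $c$. By Step 2,
$$\langle a\rangle=\langle b\rangle\iff\langle c\rangle=1\iff[c]=0\iff[a]=[b].$$
Hence $B[a]=\langle a\rangle$ is well defined and injective. It is surjective by Step 1 and a homomorphism by Step 3.

**Naturality.** For strict morphisms this is clear from the formula for $B$.

A general $L_\infty$-morphism $f$ acts on Maurer–Cartan forms by $f_*(x)=\sum_{r\geq1}\frac1{r!}f_r(x^{\wedge r})$, under the usual assumption that these sums are finite or convergent. Its action on $\pi_*\gamma_\bullet$ is defined through Getzler's homotopy equivalence $\gamma_\bullet(\mathfrak g)\subset\mathrm{MC}(\mathfrak g\otimes\Omega_\bullet)$ [Ge, §5]. For any base point $\tau$, the relation $\omega^2=0$ gives
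$$f_*(\tau\otimes1+a\otimes\omega)=f_*(\tau)\otimes1+f_1^\tau(a)\otimes\omega,\qquad f_1^\tau(a)=\sum_{j\ge0}\frac1{j!}f_{j+1}(\tau^{\wedge j},a).$$
Thus $f_*\circ B=B\circ H_n(f^\tau)$ holds already on representatives. ∎

## 5. Complete algebras

Following [Be, §5], $\mathfrak g$ is *complete* if $\mathfrak g=\varprojlim\mathfrak g/F^r$ for a descending sequence of ideals $F^r$ with nilpotent quotients. Then $\gamma_\bullet(\mathfrak g)=\varprojlim\gamma_\bullet(\mathfrak g/F^r)$. This is a Kan complex, because $\gamma_\bullet$ takes surjections of nilpotent algebras to Kan fibrations [Ge, §5].

Let $\hat{\mathfrak f}=\varprojlim\mathfrak f/\Gamma^N\mathfrak f$. Each $F^r$ contains some $\Gamma^N\mathfrak g$. Hence cycles $a,b\in\mathfrak g_0$ determine a continuous strict morphism $\hat{\mathfrak f}\to\mathfrak g$, and so a map $\gamma_\bullet(\hat{\mathfrak f})\to\gamma_\bullet(\mathfrak g)$.

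**The meaning of the statement.** Boundaries in $\mathfrak g$ need not form a closed subspace, so the Campbell–Hausdorff series must be summed before passing to homology. That is, $[a]*[b]=[w(a,b)]$, where $w\in\hat{\mathfrak f}_0$ is any bracket expression for $\log(e^Xe^Y)$. This is a well-defined group law, for the following two reasons.

- By the Leibniz rule, changing $a$ or $b$ by a boundary changes the length-$j$ part of $w(a,b)$ by $\delta u_j$ for some $u_j\in\Gamma^j\mathfrak g$. The sum $\sum_j u_j$ converges, so the class of $w(a,b)$ is unchanged.
- The complex $\mathfrak f$ is graded by the number of letters, and $H_0(\mathfrak f)$ is the free Lie algebra by the universal property. So a bracket series that vanishes as a Lie series is a boundary in $\hat{\mathfrak f}$, and it evaluates to a boundary in $\mathfrak g$. The same holds with three generators. This gives independence of $w$ and transfers the formal group identities to $H_0(\mathfrak g)$.

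**Proof of the theorem.** The reduction to $\tau=0$ passes to the inverse limit. So does Lemma 1, because $W$ is finite-dimensional. In Step 3 for $n=0$, fill the horn in $\gamma_\bullet(\hat{\mathfrak f})$. Lemma 2, applied for every $N$, shows that the resulting $w$ is a bracket expression for the whole series $\log(e^Xe^Y)$. Everything else in §4 is unchanged. ∎

## References

[Ba1] R. Bandiera, *Higher Deligne groupoids, derived brackets and deformation problems in holomorphic Poisson geometry*, PhD thesis, Sapienza Università di Roma, 2014.

[Ba2] R. Bandiera, *Descent of Deligne–Getzler ∞-groupoids*, arXiv:1705.02880.

[Be] A. Berglund, *Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras*, Homology Homotopy Appl. 17 (2015), no. 2, 343–369; arXiv:1110.6145.

[Ge] E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. (2) 170 (2009), 271–301.

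[GJ] P. G. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Progress in Mathematics 174, Birkhäuser, 1999.

[MR] A. Milham and C. L. Rogers, *On the Goldman–Millson theorem for $A_\infty$-algebras in arbitrary characteristic*, arXiv:2205.13099.

[RV] D. Robert-Nicoud and B. Vallette, *Higher Lie theory*, arXiv:2010.10485.

[Se] J.-P. Serre, *Lie Algebras and Lie Groups*, 2nd ed., Lecture Notes in Mathematics 1500, Springer, 1992.
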